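\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{BS}{Birkhoff--Smale Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Linear growth of energy in forced geodesic flows]
{Linear growth of energy in recurrently forced geodesic flows: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gidea and de la Llave proved that a geodesic flow with a transverse homoclinic
orbit, forced by a generic potential driven by a recurrent flow, has orbits
whose energy grows linearly in time. We give a short proof. Apart from the
Birkhoff--Smale theorem for the unforced flow, its only hyperbolic ingredient
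is one graph transform, which we carry out in full. The two neutral directions
are absorbed by choosing when to stop the flow and in which unit to measure
speed. No invariant manifold, Poincar\'e map or symbolic coding of the forced
system is constructed. The potentials that we exclude form a single closed
hyperplane.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The acceleration problem}
Can a bounded time-dependent potential give unbounded energy to a particle on a
compact manifold? Mather \cite{Mather} showed that it can, for generic periodic
forcing of a generic geodesic flow on the two-torus. The question is a model
case of the instability problem raised by Arnold \cite{Arnold}. Gidea and de la
Llave \cite{GL} replaced periodicity by recurrence of the forcing and obtained
linear growth, which is the fastest possible. We give a short proof of their
theorem.

\subsection{The model and the idea of the proof}
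For a Hamiltonian $\frac12|y|^2+U(x,t)$, the energy changes at the rate
$\partial_tU$. A fast particle that runs along a closed geodesic $\lambda_j$
therefore receives the mean $w_j(t)$ of $\partial_tU(\cdot,t)$ over $\lambda_j$.
This yields nothing in the long run, since $w_j$ is the derivative of a bounded
function. A particle that always runs along the better of two closed geodesics
receives
\begin{equation}\label{eq:max}
m=\max(w_1,w_2)=\tfrac12(w_1+w_2)+\tfrac12|w_1-w_2|,
\end{equation}
and the last term accumulates. This strategy is due to Gelfreich and Turaev
\cite{GT}.

The difficulty is to find a true orbit that switches at the right times,
forever. The system has two neutral directions, the phase along the geodesic
and the speed, and errors in these directions do not decay.

We follow a small unstable disk of solutions, all observed at the same time,
and repeatedly replace it by a subdisk of its image. Changing the time of the
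next observation moves the image in the first neutral direction. Changing the
unit of speed moves it in the second. Both choices are free, so both errors can
be cancelled at every step. The step is then an ordinary graph transform, with
the same constants at all high energies. The solutions in the disk share one
clock, so we choose the next geodesic by comparing $w_1$ and $w_2$ at the
current time.

\subsection{Contents of the paper}
Section~\ref{sec:main} states the results. Section~\ref{sec:geom} contains the
graph transform. In Section~\ref{sec:blocks} we group its steps into blocks,
compute the change of energy over a block, and describe the generic potentials.
Section~\ref{sec:orbits} concatenates the blocks.

\subsection{Related works}
Geometric proofs of Mather's theorem were given in \cite{BT,DLS00}, and
Diophantine quasi-periodic forcing was treated in \cite{DLS06}. Linear growth
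for periodic forcing was obtained by de la Llave \cite{L} and Piftankin
\cite{P}. The proof in \cite{GL} uses a normally hyperbolic manifold, expansions
of two scattering maps, and correctly aligned windows, and it is restarted each
time the energy doubles.

The closest work is \cite{GT}, which treats slowly varying Hamiltonian systems,
including non-autonomous perturbations of geodesic flows. We owe to it both the
strategy \eqref{eq:max} and the resulting form of the growth rate in
Theorem~\ref{thm:rate}. Its method, also presented in \cite{BG}, writes the
Poincar\'e maps in cross form and builds a sequence of normally hyperbolic
surfaces for every symbolic code. It then compares the surfaces of different
codes, estimates the slow motion on them, and selects a code.
Lemma~\ref{lem:step} below replaces this construction. The lemma concerns a
single bounded piece of orbit, and we never have to compare two itineraries.

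The graph transform goes back to Hadamard \cite{H}. Controlling time averages by
nested unstable disks is the idea behind the flip-flop families of Bochi,
Bonatti and D\'{\i}az \cite{BBD}. Our contribution is the treatment of the
neutral directions and the short proof that it allows. We use no result from
\cite{GL} or \cite{GT}.

\section{Set-up and main results}\label{sec:main}

\subsection{The geodesic flow}
Let $M$ be a closed manifold with a $C^r$ Riemannian metric, $r\ge3$, and let
$\pi:T^*M\to M$ be the projection. For $z=(x,y)\in T^*M$ and $\rho>0$ we write
$\rho z=(x,\rho y)$, and we call $|z|=|y|$ the \emph{speed}. The geodesic flow
$\Phi_s$ is the flow of the Hamiltonian $H_0(z)=\frac12|z|^2$. We denote its
generator by $Z$. It preserves $\Sigma=\{|z|=1\}$ and satisfies
\begin{equation}\label{eq:hom}
\Phi_s(\rho z)=\rho\,\Phi_{\rho s}(z).
\end{equation}

\subsection{Assumptions on the geodesic flow}
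As in \cite{GL}, we assume:

\smallskip
\textsl{A1. The flow on $\Sigma$ has a hyperbolic periodic orbit.}

\textsl{A2. This orbit has a transverse homoclinic orbit in $\Sigma$.}
\smallskip

These assumptions enter only through the following classical result on flows
of $C^1$ vector fields \cite{Smale,Shilnikov,FH}.

\begin{BS}
Under \textsl{A1} and \textsl{A2} there is a compact invariant set
$\Lambda\subset\Sigma$ with the following properties.
\begin{enumerate}
\item There are a continuous invariant splitting
$T_p\Sigma=E^u_p\oplus E^s_p\oplus\R Z(p)$, $p\in\Lambda$, and constants
$c_1,c_2>0$, such that $d\Phi_s|E^s$ and $d\Phi_{-s}|E^u$ have norm at most
$c_1e^{-c_2s}$ for $s\ge0$.
\item $\Lambda$ contains infinitely many periodic orbits. For any two of them,
some orbit in $\Lambda$ tends to the first in the past and to the second in the
future.
\end{enumerate}
\end{BS}

Fix two periodic orbits $\lambda_1,\lambda_2\subset\Lambda$ such that
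$\lambda_2$ is neither $\lambda_1$ nor its reverse. For a function $f$ on $M$,
let $\langle f\rangle_j$ be the mean of $f\circ\pi$ over one period of
$\lambda_j$.

\subsection{The external system and the coupling}
Let $\chi_t$ be the flow of a $C^1$ vector field $X$ on a compact manifold $N$.
Let $\V$ be the space of potentials $V:M\times N\to\R$ that are $C^r$ in $x$ and
$C^1$ in $\theta$, these derivatives being continuous on $M\times N$. We do not
need mixed derivatives, and nothing below changes if they are required. Write
$XV$ for the derivative of $V$ along $X$. Given $V\in\V$ and $\theta\in N$, the
forced system has the Hamiltonian
\begin{equation}\label{eq:ham}
H_\theta(z,t)=H_0(z)+U(\pi z,t),\qquad U(x,t)=V(x,\chi_t\theta).
\end{equation}
The function $\partial_tU(x,t)=XV(x,\chi_t\theta)$ is uniformly continuous on
$M\times\R$. Fix $C\ge1$ with $|V|,|XV|\le C$. The energy
$H(t)=H_\theta(z(t),t)$ of a solution satisfies
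\begin{equation}\label{eq:power}
H'(t)=\partial_tU(\pi z(t),t),\qquad |H'(t)|\le C.
\end{equation}
So solutions exist for all time, and their energy grows at most linearly.

\subsection{Assumptions on the external system}
A point $\theta_0$ is \emph{uniformly recurrent} if, for each neighborhood $O$
of $\theta_0$, every sufficiently long time interval contains a $t$ with
$\chi_t\theta_0\in O$. We use one of two assumptions.

\smallskip
\textsl{A3. There is a uniformly recurrent point $\theta_0$ with
$X(\theta_0)\ne0$.}

\textsl{A3$'$. Every orbit of $\chi$ is dense, and $N$ is not a single point.}
\smallskip

The last clause of \textsl{A3$'$} is implicit in \cite{GL}: if $N$ is a point,
the energy is conserved.

\subsection{Statement of the results}
The first two statements are Theorems 2.1 and 2.2 of \cite{GL}, with
$C^1$-openness in place of $C^2$-openness.

\begin{thm}\label{thm:main1}
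Assume \textsl{A1}, \textsl{A2} and \textsl{A3}. There is a $C^1$-open and
$C^r$-dense set $\V'\subset\V$ such that, for every $V\in\V'$, the system
\eqref{eq:ham} with $\theta=\theta_0$ has a solution with
\[
H(t)\ge At+B\qquad\text{for all }t\ge0,
\]
for some $A>0$ and $B\in\R$.
\end{thm}

\begin{thm}\label{thm:main2}
Assume \textsl{A1}, \textsl{A2} and \textsl{A3$'$}. There is a $C^1$-open and
$C^r$-dense set $\V'\subset\V$ such that the same conclusion holds for every
$V\in\V'$ and every $\theta\in N$.
\end{thm}

Both follow from a statement that involves neither recurrence nor genericity.
Put $w_j(t)=\langle\partial_tU(\cdot,t)\rangle_j$.

\begin{thm}\label{thm:rate}
Assume \textsl{A1} and \textsl{A2}, and let $V\in\V$, $\theta\in N$. If
\[
0<A<\alpha:=\liminf_{T\to\infty}\frac1{2T}\int_0^T|w_1(t)-w_2(t)|\,dt,
\]
then \eqref{eq:ham} has a solution with $H(t)\ge At+B$ for some $B$ and all
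$t\ge0$.
\end{thm}

The set $\V'$ is given explicitly in Subsection~\ref{sub:generic}. It is defined
by means over $\lambda_1$ and $\lambda_2$, whereas the set used in \cite{GL} is
defined by homoclinic integrals.

\subsection{Examples}
Assumption \textsl{A3} holds at every point for a linear flow on a torus with
any nonzero frequency vector. This covers periodic and quasi-periodic forcing,
with no arithmetic condition. Further examples, such as horocycle flows, are
listed in \cite{GL}.

\section{Geometric method}\label{sec:geom}

Until Subsection~\ref{sub:generic}, $V$ and $\theta$ are fixed and arbitrary.

\subsection{Scaled coordinates}
Let $\Psi_{t,t'}$ be the evolution of \eqref{eq:ham} from time $t$ to time $t'$.
Measuring speed in the unit $\rho$ gives the maps
\[
\Phi^{\rho,t}_s(z)=\rho^{-1}\,\Psi_{t,\,t+s/\rho}(\rho z).
\]
They describe the evolution, in the time $s$, of the Hamiltonian
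$H_0+\rho^{-2}U(x,t+s/\rho)$. The perturbing vector field and its derivative in
$z$ are continuous and are $O(\rho^{-2})$, uniformly in $s$ and $t$. By the
continuous dependence of solutions and of their variational equations, as
functions of $(s,z)$,
\begin{equation}\label{eq:conv}
\Phi^{\rho,t}\to\Phi\quad\text{in $C^1$ on compact sets as $\rho\to\infty$,
uniformly in $t$.}
\end{equation}

\subsection{The splitting along $\Lambda$}
Let $Y$ be the generator of the dilations $z\mapsto e^bz$. For $p\in\Lambda$,
\[
T_p(T^*M)=E^u_p\oplus E^s_p\oplus E^c_p,\qquad E^c_p=\R Z(p)\oplus\R Y(p).
\]
This splitting is invariant, because $d\Phi_sZ=Z$ and, by \eqref{eq:hom},
$d\Phi_sY=Y+sZ$. Put $F_p=E^s_p\oplus E^c_p$.

Fix a smooth Riemannian metric on $T^*M$, with distance $\dist$ and exponential
map $\exp$. We use its norm on $E^u$ and $E^s$, and extend it by
\[
\|u+v+aZ+bY\|=\max\{\|u\|,\|v\|,|a|+|b|\},\qquad u\in E^u,\ v\in E^s.
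\]
Then $\|d\Phi_s|E^c\|\le1+s$ for $s\ge0$. The rates on $E^u$ and $E^s$ are
exponential, so we can fix $L$, larger than the periods of $\lambda_1$ and
$\lambda_2$, with the following property. If $K=2+2L$, $p\in\Lambda$ and
$\ell\in[L,2L]$, then $Q=d\Phi_\ell(p)$ satisfies
\begin{equation}\label{eq:rates}
\|(Q|E^u)^{-1}\|<\frac1{4K},\qquad \|Q|E^s\|<\frac14,\qquad \|Q|E^c\|<K.
\end{equation}

\subsection{Unstable disks}

\begin{defn}
A \emph{$\delta$-disk at} $p\in\Lambda$ is a set
\[
D=\{\exp_p(u+\Gamma(u)):u\in E^u_p,\ \|u\|\le\delta\},
\]
where $\Gamma$ is a $1$-Lipschitz map into $F_p$ with $\|\Gamma(0)\|\le\delta$.
\end{defn}

In the next lemma, $a$ adjusts the stopping time and $b$ adjusts the unit of
speed.

\begin{lem}\label{lem:step}
For every sufficiently small $\delta>0$ there are $\kappa>0$ and $\rho_0>0$ with
the following property. Let $p,q\in\Lambda$ and $\ell\in[L,2L]$ satisfy
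$\dist(\Phi_\ell p,q)\le\kappa$. Let $D$ be a $\delta$-disk at $p$, and let
$\rho\ge\rho_0$, $t\in\R$. Then there are numbers $a,b$ with
$|a|+|b|\le K\delta$, and a $\delta$-disk $D'$ at $q$, such that
\[
D'\subset e^b\,\Phi^{\rho,t}_{\ell+a}(D).
\]
\end{lem}

\begin{proof}
\emph{Linearization.} For $\xi\in T_p(T^*M)$ and $c=aZ(q)+bY(q)\in E^c_q$, put
\[
G(\xi,c)=\exp_q^{-1}\bigl(e^b\,\Phi^{\rho,t}_{\ell+a}(\exp_p\xi)\bigr).
\]
Let $G_\infty$ be the same expression with $\Phi$ in place of $\Phi^{\rho,t}$.
Let $Q$ be the block-diagonal part of $\partial_\xi G_\infty(0,0)$ with respect
to the splittings $E^u\oplus E^s\oplus E^c$ at $p$ and at $q$. When
$q=\Phi_\ell p$, we have
\begin{equation}\label{eq:model}
Q=d\Phi_\ell(p),\qquad G_\infty(0,0)=0,\qquad dG_\infty(0,0)(\xi,c)=Q\xi+c.
\end{equation}
For $(\xi,c)$ small and $q$ near $\Phi_\ell p$, the objects $G_\infty$,
$dG_\infty$ and $Q$ are continuous in $(\xi,c,p,q,\ell)$, and uniformly so by
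compactness. Consider the convex set
$\mathcal B=\{\max(\|\xi\|,\|c\|)\le K\delta\}$, and make three choices in
order.
\begin{itemize}
\item Take $\delta$ so small that $dG_\infty$ varies by at most $1/(24K)$ on
$\mathcal B$.
\item Using \eqref{eq:model}, take $\kappa$ so small that $Q$ satisfies
\eqref{eq:rates}, $\|G_\infty(0,0)\|\le\delta/16$, and $dG_\infty(0,0)$ is
within $1/(24K)$ of the map $(\xi,c)\mapsto Q\xi+c$.
\item Using \eqref{eq:conv}, take $\rho_0$ so large that, on $\mathcal B$, $G$
is within $\delta/16$ of $G_\infty$ and $dG$ is within $1/(24K)$ of $dG_\infty$.
\end{itemize}
Then
\[
G(\xi,c)=Q\xi+c+R(\xi,c),
\]
where $\|R(0,0)\|\le\delta/8$ and $R$ is $1/(8K)$-Lipschitz on $\mathcal B$.
In particular $\|R\|\le\delta/4$ on $\mathcal B$.

\emph{Cancelling the neutral error.} Let $\Gamma$ define $D$, and write
$\Gamma(0)=\Gamma^s(0)+\Gamma^c(0)$. We choose $c=-Q\Gamma^c(0)$, which
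determines $a$ and $b$. By \eqref{eq:rates},
\begin{equation}\label{eq:cancel}
\|c\|\le K\delta,\qquad \|Q\Gamma(0)+c\|=\|Q\Gamma^s(0)\|\le\delta/4.
\end{equation}

\emph{Graph transform.} The map $u\mapsto u+\Gamma(u)$ is $1$-Lipschitz and is
bounded by $2\delta\le K\delta$. Write $R(u+\Gamma(u),c)=h^u(u)+h^F(u)$, with
components in $E^u_q$ and $F_q$. Both components are bounded by $\delta/4$ and
are $\frac14$-Lipschitz, and
\[
G(u+\Gamma(u),c)=\bigl[Qu+h^u(u)\bigr]+\bigl[Q\Gamma(u)+c+h^F(u)\bigr].
\]
Let $u'\in E^u_q$ with $\|u'\|\le\delta$. The first bracket equals $u'$ exactly
when
\[
u=(Q|E^u)^{-1}\bigl(u'-h^u(u)\bigr).
\]
The right side maps the $\delta$-ball of $E^u_p$ into the $\delta/(2K)$-ball.
It is $1/(16K)$-Lipschitz in $u$ and $1/(4K)$-Lipschitz in $u'$. So there is a
unique solution $u=\beta(u')$, the map $\beta$ is $1/(2K)$-Lipschitz, and
$\|\beta\|\le\delta/(2K)$.

Let $\Gamma'(u')$ be the second bracket at $u=\beta(u')$. Since $\|Q|F\|\le K$,
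the Lipschitz constant of $\Gamma'$ is at most $(K+\frac14)/(2K)\le1$. By
\eqref{eq:cancel},
\[
\|\Gamma'(0)\|\le K\|\beta(0)\|+\|Q\Gamma(0)+c\|+\frac\delta4
\le\frac\delta2+\frac\delta4+\frac\delta4=\delta.
\]
Thus $\Gamma'$ defines the required disk $D'$.
\end{proof}

\section{Building blocks for the dynamics}\label{sec:blocks}

\subsection{Packets, laps and transfers}\label{sub:packets}
We always take $\delta$ so small that Lemma~\ref{lem:step} applies,
$K\delta\le L/2$, and all points of $\delta$-disks have speed in $[\frac12,2]$.

A set $S$ of solutions of \eqref{eq:ham} is a \emph{packet at $p$ at time $t$,
with scale $\rho$}, if $\{z(t):z\in S\}=\rho D$ for some $\delta$-disk $D$ at
$p$. Its solutions then have speed in $[\rho/2,2\rho]$ at time $t$. We identify
a solution with its value at time $0$, so that a packet is a nonempty compact
subset of $T^*M$.

The conclusion of Lemma~\ref{lem:step} says that
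$e^{-b}\rho D'\subset\Psi_{t,t'}(\rho D)$, where $t'=t+(\ell+a)/\rho$. So a
packet at $p$ at time $t$, with scale $\rho\ge\rho_0$, \emph{contains} a packet
at $q$ at time $t'$, and
\begin{equation}\label{eq:duration}
\frac L{2\rho}\le t'-t\le\frac{3L}\rho.
\end{equation}
We call the passage to this smaller packet a \emph{step}.

For $j=1,2$, fix a point $p_j\in\lambda_j$ and a multiple $\ell_j\in[L,2L]$ of
the period of $\lambda_j$. A \emph{lap} on $\lambda_j$ is a step with $p=q=p_j$
and $\ell=\ell_j$.

A \emph{transfer} from $p_i$ to $p_j$, $i\ne j$, is the following sequence of
steps. Take an orbit in $\Lambda$ that goes from $\lambda_i$ to $\lambda_j$. It
contains points $q^-$ and $q^+=\Phi_s(q^-)$, with $s\ge L$, that are within
$\kappa$ of $p_i$ and $p_j$ respectively. Cut the arc from $q^-$ to $q^+$ into
pieces of lengths in $[L,2L]$. Step from $p_i$ to $q^-$ with $\ell=\ell_i$.
Then make one step along each piece, aiming the last at $p_j$ instead of $q^+$.
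Once $\kappa$ is given, we fix these two itineraries and let $n$ bound their
numbers of steps.

\subsection{Change of energy over a lap}

\begin{lem}\label{lem:lap}
Let $\eta>0$. If $\delta$ is small enough and $\rho_0$ is large enough, then
over any lap on $\lambda_j$, from time $t$ to time $t'$, every solution in the
packet satisfies
\[
|H(t')-H(t)-(t'-t)\,w_j(t)|\le\eta\,(t'-t).
\]
\end{lem}

\begin{proof}
Write $z(t)=\rho\zeta$ with $\zeta\in D$. By \eqref{eq:power},
\[
\frac{H(t')-H(t)}{t'-t}=\frac1{\ell_j+a}\int_0^{\ell_j+a}
\partial_tU\bigl(\pi\Phi^{\rho,t}_s(\zeta),\,t+s/\rho\bigr)\,ds.
\]
As $\delta\to0$ we have $\zeta\to p_j$ and $a\to0$. Recall that $\partial_tU$ is
bounded and uniformly continuous. By \eqref{eq:conv}, as $\delta\to0$ and
$\rho\to\infty$, the difference between the right side and
\[
\frac1{\ell_j}\int_0^{\ell_j}\partial_tU(\pi\Phi_s(p_j),t)\,ds=w_j(t)
\]
tends to zero, uniformly in $t$ and $D$.
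\end{proof}

\subsection{Change of energy over a block}
Given $\eta\in(0,1]$, fix $\delta,\kappa,\rho_0$ as in Lemmas~\ref{lem:step}
and~\ref{lem:lap}, and then $n$ as in Subsection~\ref{sub:packets}. Fix
$\tau\in(0,1]$ such that $w_1$ and $w_2$ vary by at most $\eta$ on every
interval of length $2\tau$. The same is then true of their maximum and their
minimum.

\begin{prop}\label{prop:block}
There is $E_*>0$ with the following property. Let $S$ be a packet at $p_1$ or
$p_2$ at time $T$, with $H(T)\ge E_*$ on $S$, and let $j\in\{1,2\}$. Then $S$
contains a packet at $p_j$ at some time $T'\in[T+\tau,T+2\tau]$, on which
\[
|H(T')-H(T)-(T'-T)\,w_j(T)|\le3\eta\,(T'-T).
\]
\end{prop}

\begin{proof}
Make a transfer to $p_j$, unless the packet is already there. Then make laps on
$\lambda_j$ until the time first reaches or passes $T+\tau$, and call this time
$T'$.

We check that this can be done. Every step begins in $[T,T+\tau]$, where all
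solutions in $S$ have energy at least $E_*-C$ by \eqref{eq:power}. So if $E_*$
is large enough, the scale of every step satisfies
\[
\rho\ge\rho_0\qquad\text{and}\qquad \frac{3L}\rho\le\frac{\eta\tau}{2Cn}.
\]
Each step is therefore allowed. By \eqref{eq:duration}, the transfer lasts at
most $\eta\tau/(2C)<\tau$, and each lap lasts less than $\tau$. The speeds of
the solutions in $S$ are also bounded above on $[T,T+\tau]$, so the durations of
the laps are bounded below. Hence finitely many laps suffice, and
$T'\le T+2\tau$.

During the transfer $|H'-w_j(T)|\le2C$, which contributes an error of at most
$\eta\tau\le\eta(T'-T)$. By Lemma~\ref{lem:lap} and the choice of $\tau$, the
laps contribute at most $2\eta(T'-T)$.
\end{proof}

We call this passage from $T$ to $T'$ a \emph{block}.

\subsection{Generic set of potentials}\label{sub:generic}
For $V\in\V$, define a continuous function on $N$ by
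\[
W_V(\theta)=\langle XV(\cdot,\theta)\rangle_1-\langle XV(\cdot,\theta)\rangle_2,
\]
so that $w_1(t)-w_2(t)=W_V(\chi_t\theta)$. With $\theta_0$ as in \textsl{A3},
put
\[
\V'=\{V\in\V:W_V(\theta_0)\ne0\}.
\]

\begin{lem}\label{lem:generic}
The set $\V'$ is $C^1$-open and $C^r$-dense in $\V$.
\end{lem}

\begin{proof}
The functional $V\mapsto W_V(\theta_0)$ is linear and $C^1$-continuous, so
$\V'$ is open. For density it suffices to find one $V_1\in\V'$, because then
$V+\varepsilon V_1\in\V'$ for all $V\notin\V'$ and $\varepsilon\ne0$.

The closed geodesics $\pi\lambda_1$ and $\pi\lambda_2$ are nowhere tangent,
since otherwise $\lambda_2$ would be $\lambda_1$ or its reverse. So they meet in
finitely many points. Hence there is a smooth $f\ge0$ on $M$ that vanishes on
$\pi\lambda_1$ but not identically on $\pi\lambda_2$. Choose a smooth function
$k$ on $N$ with $Xk(\theta_0)=1$, and let $V_1(x,\theta)=f(x)k(\theta)$. Then
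$W_{V_1}(\theta_0)=-\langle f\rangle_2\ne0$.
\end{proof}

\section{Existence of orbits following the blocks}\label{sec:orbits}

\subsection{Proof of Theorem~\ref{thm:rate}}
Since $w_j$ is the derivative of $\langle U(\cdot,t)\rangle_j$, its integral
over any interval is at most $2C$ in absolute value. By \eqref{eq:max},
\begin{equation}\label{eq:gain}
\int_T^{T'}m\,dt\ge\frac12\int_T^{T'}|w_1-w_2|\,dt-2C\qquad(T\le T').
\end{equation}
Choose $\eta\in(0,1]$ with $A+4\eta<\alpha$. Then there is $C'\ge0$ such that
\[
\int_0^T(m-4\eta)\,dt\ge AT-C'\qquad\text{for all }T\ge0.
\]

Let $S_0$ be a packet at $p_1$ at time $T_0=0$, with scale so large that
$H(0)\ge E_*+C'$ on $S_0$. We construct packets $S_0\supset S_1\supset\cdots$,
each at $p_1$ or $p_2$, at times $T_0<T_1<\cdots$, such that on $S_k$
\begin{equation}\label{eq:induction}
H(T_k)\ge E_*+C'+\int_0^{T_k}(m-4\eta)\,dt\ge E_*+AT_k.
\end{equation}
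Given $S_k$, this inequality allows us to apply Proposition~\ref{prop:block}.
We do so with an index $j$ for which $w_j(T_k)=m(T_k)$, and obtain $S_{k+1}$
and $T_{k+1}$. On $S_{k+1}$,
\[
H(T_{k+1})-H(T_k)\ge(T_{k+1}-T_k)\bigl(m(T_k)-3\eta\bigr)
\ge\int_{T_k}^{T_{k+1}}(m-4\eta)\,dt,
\]
which gives \eqref{eq:induction} for $k+1$.

The sets $S_k$ are nonempty, compact and nested, so some solution belongs to all
of them. Since $\tau\le T_{k+1}-T_k\le2$, \eqref{eq:power} and
\eqref{eq:induction} show that it satisfies
\[
H(t)\ge At+E_*-2A-2C\qquad\text{for all }t\ge0.
\]
This proves the theorem.\qed

\subsection{Proof of Theorems~\ref{thm:main1} and~\ref{thm:main2}}
Assume \textsl{A3}, and let $V\in\V'$. The function
$\theta\mapsto\int_0^1|W_V(\chi_t\theta)|\,dt$ is continuous and is positive at
$\theta_0$. So it exceeds some $c_0>0$ on a neighborhood $O$ of $\theta_0$. By
uniform recurrence there is $\sigma>1$ such that the orbit of $\theta_0$ visits
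$O$ in every time interval of length $\sigma-1$. Therefore
\begin{equation}\label{eq:recurrence}
\int_T^{T+\sigma}|W_V(\chi_t\theta)|\,dt\ge c_0\qquad\text{for all }T\in\R
\end{equation}
whenever $\theta$ lies on the orbit of $\theta_0$. By continuity the same holds
for $\theta$ in the closure of this orbit. For all such $\theta$ we get
$\alpha\ge c_0/(2\sigma)>0$, and Theorem~\ref{thm:rate} applies. With
Lemma~\ref{lem:generic}, this proves Theorem~\ref{thm:main1}.

Assume \textsl{A3$'$}, and fix any $\theta_0\in N$. Its orbit is dense, so
$X(\theta_0)\ne0$. For a neighborhood $O$ of $\theta_0$, the sets $\chi_t(O)$
cover $N$, and finitely many of them suffice. Hence $\theta_0$ is uniformly
recurrent. The preceding argument now applies to every $\theta\in N$, which
proves Theorem~\ref{thm:main2}.\qed

\subsection{Prescribed energy paths}
The main results are now proved. A separate statement, \cite[Theorem 2.3]{GL},
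lets the energy follow a given path after a change of time $\mathcal T$, whose
regularity is not specified there. The same blocks give this with $\mathcal T$ a
nondecreasing step function.

\begin{prop}\label{prop:path}
In the setting of Theorem~\ref{thm:main1}, let $V\in\V'$. There are $E^*>0$ and
a solution such that, for every continuous
$\mathcal E:[0,\infty)\to[E^*,\infty)$, some nondecreasing
$\mathcal T:[0,\infty)\to[0,\infty)$ satisfies
$|H(\mathcal T(t))-\mathcal E(t)|\le\mathcal E(t)^{-1/2}$ for all $t\ge0$.
\end{prop}

\begin{proof}
Take $A>0$ and $\eta\in(0,1]$ with $A+4\eta\le c_0/(2\sigma)$, and put
$C'=2C+c_0/2$. By \eqref{eq:gain} and \eqref{eq:recurrence}, a run of blocks
from $T$ to $T'$ that always uses the larger $w_j$ raises the energy by at least
$A(T'-T)-C'$. Symmetrically, a run that always uses the smaller $w_j$ lowers it
by at least the same amount.

Let $e$ be the least energy in the current packet, and put $E_1=E_*+C'+2C$.
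Starting from $e\ge E_*+C'$, we can raise $e$ above any given level greater than
$E_1$. We then lower it until $e<E_1$ for the first time. A block changes the
energy by at most $2C$, so again $e\ge E_*+C'$. The speeds in a packet differ by
a factor of at most $4$, so all its energies are now below
$E^*=16(E_1+C)+C$. Repeat this with levels tending to infinity. A solution
common to all the packets takes every value $H\ge E^*$ at arbitrarily late
times.

Finally, cut $[0,\infty)$ into intervals $[s_k,s_{k+1})$, $s_k\to\infty$, on
which $|\mathcal E(t)-\mathcal E(s_k)|\le\mathcal E(t)^{-1/2}$. Choose
increasing times $t_k\ge0$ with $H(t_k)=\mathcal E(s_k)$, and put
$\mathcal T=t_k$ on $[s_k,s_{k+1})$.
\end{proof}

In general $\mathcal T$ cannot be continuous. If $\chi$ is the rotation of
$\R/2\pi\mathbb Z$ and $V$ is $C^1$-close to $\sin\theta$, then the energy of
every solution drops by a definite amount during part of each period. So it
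cannot follow an unbounded increasing path, under a continuous change of time,
with an error that tends to zero.

\subsection{Regularity}
We used only that the metric is $C^2$ and that $V$, $\partial_xV$,
$\partial_x^2V$ and $XV$ are continuous. Each disk lies in a single time slice,
so the force $\partial_xU$ is never differentiated with respect to time. In
particular the value $r_0=3$ of \cite{GL} is covered.

\end{document}
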